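\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

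\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}
\title[Structure of Self-Dual Eagon-Northcott Complexes]{Symmetrizers and the Structure of Self-Dual Generalized Eagon-Northcott Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 13D02, 13C40, 14M12; Secondary 13C20, 14J60}

\begin{abstract}
Let $\varphi$ be a $g\times f$ matrix of linear forms with $f>g$. The generalized Eagon-Northcott complex $\Sym^{f-g+1}(\varphi)$ has symmetric ranks, and it is known to be self-dual for Hankel matrices and for certain matrices of constant corank one. We show that it is self-dual whenever $\varphi$ admits an $(f-g+1)$-dimensional space of injective symmetrizers. We prove the converse for every normal determinantal variety of the expected codimension and of dimension at least two whose corank three locus has codimension at least three, and for every matrix with one sufficiently general row. If moreover $f=g+1$, or if $\varphi$ has at least $f+2$ independent entries, then self-duality characterizes Hankel matrices. The proof also gives a sharp bound for the number of corank two points on a determinantal surface.
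\end{abstract}

\maketitle

\section{Introduction}
Hermite Reciprocity, in one of its forms, is an isomorphism of $SL_2(\CC)$-representations
\[\Sym^{c}(\Sym^{g-1}\CC^2)\cong \wedge^{c}(\Sym^{g+c-2}\CC^2).\]
If $u_1,\dots,u_c$ is a basis for the binary forms of degree $c-1$, it can be written as
\begin{equation}\label{hermite}
y^c\mapsto u_1y\wedge\cdots\wedge u_cy.
\end{equation}
This map is one term of an isomorphism between a complex and its dual. To describe the complex, let $S$ be a polynomial ring over $\CC$, let $F$ and $G$ be vector spaces of dimensions $f>g\geq 2$, and let
\[\varphi: F\otimes S(-1)\to G\otimes S\]
be a matrix of linear forms. Put $c=f-g+1\geq 2$. The generalized Eagon-Northcott complex $\Sym^c(\varphi)$ is
\[\wedge^cF\otimes S(-c)\to\cdots\to F\otimes\Sym^{c-1}G\otimes S(-1)\to\Sym^cG\otimes S.\]
We call it \emph{self-dual} if it is isomorphic to its dual, as a graded complex, after a shift and a twist. Its ranks are always symmetric, and in \cite[Section 2]{Reed} Reed asks for which $\varphi$ it is self-dual.

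Two kinds of examples have been studied. The first are the Hankel matrices $(x_{i+j})$. Here self-duality follows from the computation of the divisor class group by Conca, Mostafazadehfard, Singh and Varbaro \cite{CMSV}, and Raicu and Sam \cite{RS} identified it with Hermite Reciprocity. The second are matrices of constant corank one. Reed \cite{Reed} proved self-duality for the matrices defining borderline Koszul modules of finite length, and Raicu, Sam, Weyman and Yang \cite[Section 3]{RSWY} extended this to a duality theorem for all maps of constant corank one. These results construct self-dualities. In this paper we determine what a self-duality forces on a matrix that is generically of full rank.

We first state a special case. Recall from \cite{Eis88} that $\varphi$ is \emph{$1$-generic} if no zero entry can be produced by invertible row and column operations over $\CC$.

\begin{theorem}\label{special}
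Let $\varphi$ be $1$-generic. Then $\Sym^c(\varphi)$ is self-dual if and only if, in suitable bases, $\varphi$ is a Hankel matrix $(x_{i+j})$ with $x_0,\dots,x_{f+g-2}$ linearly independent.
\end{theorem}

In general there are other self-dual complexes, and they have the following structure. A \emph{symmetrizer} of $\varphi$ is a constant $f\times g$ matrix $u\in\Hom(G^*,F)$ such that $\varphi u$ is symmetric. We say that $\varphi$ is \emph{totally symmetrizable} if there is a $c$-dimensional vector space $U$ of symmetrizers, all of whose nonzero elements are injective. No space of injective $f\times g$ matrices has larger dimension. For a Hankel matrix, $U$ is spanned by the $c$ ways of selecting $g$ consecutive columns.

Variables that do not occur in $\varphi$ affect neither property, so we assume throughout that the entries of $\varphi$ span $S_1$, and we write $w=\dim S_1$. Let $X\subseteq\Pp^{w-1}$ be the scheme defined by the maximal minors of $\varphi$. A \emph{generalized row} is a linear combination of the rows. The main result is the following.

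\begin{theorem}\label{main}
If $\varphi$ is totally symmetrizable, then $\Sym^c(\varphi)$ is self-dual. The converse holds under either of the following hypotheses.
\begin{enumerate}
\item[(N)] $X$ is normal, of codimension $c$ and of dimension at least $2$, and the locus where $\varphi$ has corank at least $3$ is empty or has codimension at least $3$ in $X$.
\item[(R)] Some generalized row has linearly independent entries, and the only generalized rows with all entries in their span are the multiples of that row.
\end{enumerate}
\end{theorem}

The proof shows that under (N) or (R), the extreme terms of any self-duality are multiples of the map \eqref{hermite}, with $u_1,\dots,u_c$ a basis of $U$. The next result says that Hankel matrices are the only large examples.

\begin{theorem}\label{hankel}
Let $\varphi$ be totally symmetrizable. If $w\geq f+2$, or $c=2$, or $g=2$, then in suitable bases $\varphi=(x_{i+j})$ for some linear forms $x_0,\dots,x_{f+g-2}$.
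\end{theorem}

So in these ranges, and under (N) or (R), a self-dual complex comes from a linear section of a secant variety of a rational normal curve. The bound $w\geq f+2$ is sharp for all $c,g\geq3$, and the bound $\dim X\geq 2$ in (N) cannot be lowered (Section \ref{examples}). We do not classify the self-dual complexes for which both (N) and (R) fail. Reed's complexes are of this kind, and their matrices are not totally symmetrizable.

The proof under (N) shows that self-duality is a case of equality in the Bogomolov inequality. The inequality itself has the following consequence.

\begin{theorem}\label{count}
Suppose that {\rm(N)} holds and that $X$ is a surface. Then $\varphi$ has corank two at no more than $\binom{f+1}{g-2}$ points. If this number is attained, then $\Sym^c(\varphi)$ is self-dual and $\varphi$ is totally symmetrizable.
\end{theorem}

For $g\geq 3$ the bound is attained by general surface sections of the Hankel variety. Setting $f=g$ in the formula gives $\binom{g+1}{3}$, the classical number of nodes of a symmetroid. As a last application, we compute the divisor class group of the ring of maximal minors of every non-square $1$-generic matrix (Corollary \ref{class}).

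Section \ref{prelim} collects facts about determinantal modules and extracts linear algebra from a self-duality. In Section \ref{construct} we build a self-duality from symmetrizers. The converse is proved under (R) in Section \ref{row}, and under (N) in Section \ref{surfaces}, where the symmetrizers appear as sections of a flat bundle. Section \ref{critical} contains the proof of Theorem \ref{hankel}, and Section \ref{examples} contains the examples.

\section{Preliminaries}\label{prelim}
We write $\Pp(V)$ for the space of lines in $V$, and $D^c$ for the divided power. Let $S=\Sym(W^*)$, so that $\varphi$ is an injective linear map $W\to\Hom(F,G)$, $x\mapsto\varphi_x$. Put
\[A=G^*,\qquad n=g-1,\qquad M=\coker\varphi,\qquad R=S/I_g(\varphi).\]
For $y\in A$ and $a\in F$, let $\varphi(y,a)\in W^*$ be the linear form $x\mapsto\langle y,\varphi_xa\rangle$. Thus $u:A\to F$ is a symmetrizer if and only if
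\begin{equation}\label{symm}
\varphi(y,uy')=\varphi(y',uy)\quad\text{for all }y,y'\in A.
\end{equation}
The corank of $\varphi_x$ is $\dim\ker\varphi_x^t$, and
\begin{equation}\label{kernels}
\dim\ker\varphi_x=\dim\ker\varphi_x^t+c-1.
\end{equation}
Let $P=\Sym^c(\varphi)$, so $P_i=\wedge^iF\otimes\Sym^{c-i}G\otimes S(-i)$, and let $P^\dagger$ be the complex with $P^\dagger_i=\Hom(P_{c-i},S(-c))$. A self-duality is an isomorphism $P^\dagger\to P$ of degree zero.

Suppose that $I_g(\varphi)$ has height $c$. Then the generalized Eagon-Northcott complexes $C_i(\varphi)$, $-1\leq i\leq c$, are minimal free resolutions of maximal Cohen-Macaulay $R$-modules \cite[Appendix A2.6]{Eis95}. These modules are $R$ for $i=0$, $\Sym^iM$ for $1\leq i\leq c$, and $\wedge^c\coker\varphi^t$ for $i=-1$. We have $C_c(\varphi)=P$ and $C_{-1}(\varphi)=P^\dagger$. Exactness of $C_1(\varphi)$ shows that $\ker\varphi$ is generated by vectors whose entries have degree $g$. Exactness of $C_2(\varphi)$ shows that the map
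\begin{equation}\label{inj}
F\otimes G\to W^*\otimes\Sym^2G,\qquad u\mapsto\varphi(y,uy),
\end{equation}
is injective.

Let $X^\circ\subseteq X$ be the open set where $\varphi$ has corank one. On $X^\circ$ there is an exact sequence of vector bundles
\begin{equation}\label{fourterm}
0\to\cR^\circ\to F\otimes\Oo\to G\otimes\Oo(1)\to L(1)\to0,
\end{equation}
where $L$ is the line bundle given by $M$, and $\cR^\circ$ has rank $c$.

\begin{lemma}\label{depth}
Suppose that $X$ is normal, of codimension $c$ and of dimension at least $1$.
\begin{enumerate}
\item $H^0(X^\circ,L^c)=\Sym^cG$.
\item If $L^{c+1}\cong\Oo_{X^\circ}(n)$, then $P$ is self-dual.
\item $H^0(X^\circ,\cR^\circ\otimes L)$ is the space of all symmetrizers of $\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
At a point of corank at least two, all maximal minors vanish to order two, so $X$ is singular there. Hence the complement of the punctured cone over $X^\circ$ has codimension at least two in $\operatorname{Spec}R$. Every graded maximal Cohen-Macaulay $R$-module $N$ therefore satisfies $N_j=H^0(X^\circ,\widetilde N(j))$ for all $j$. Taking $N=\Sym^cM$ gives (1).

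The modules resolved by $P$ and $P^\dagger$ restrict on $X^\circ$ to $L^c$ and to $\det(\cR^\circ)^*=L^{-1}(n)$. Under the hypothesis of (2) they are thus isomorphic, and so are their minimal resolutions.

For (3), tensoring \eqref{fourterm} with $L$ gives
\[H^0(X^\circ,\cR^\circ\otimes L)=\ker(F\otimes G\to G\otimes M_1),\qquad M_1=(W^*\otimes G)/F.\]
An element $u$ lies in this kernel if and only if there is $u'\in F\otimes G$ with $\varphi(y',uy)=\varphi(y,u'y')$ for all $y,y'$. Setting $y'=y$ and using the injectivity of \eqref{inj}, we get $u'=u$.
\end{proof}

The next lemma needs no hypothesis on $\varphi$. For $y,y'\in A$ let
\[\Rel(y,y')=\{(a,a')\in F\oplus F:\ \varphi(y,a)+\varphi(y',a')=0\}\]
be the space of linear relations among the entries of two generalized rows.

\begin{lemma}\label{key}
Suppose that $P$ is self-dual. Then there are isomorphisms $H,H':D^cA\to\wedge^cF$ with the following properties, where $H(y)$ stands for $H(y^{(c)})$.
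\begin{enumerate}
\item For all $y,y'\in A$ there is $\Omega(y,y')\in\wedge^c\Rel(y,y')$ whose images under the first and second projections to $\wedge^cF$ are $H(y')$ and $H'(y)$.
\item For all $x\in W$, both $H$ and $H'$ map $D^c(\ker\varphi_x^t)$ onto $\wedge^c(\ker\varphi_x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A self-duality is a cycle $\Theta\in(P\otimes_SP)_c$ with constant coefficients, whose components
\[\Theta_i\in(\wedge^iF\otimes\Sym^{c-i}G)\otimes(\wedge^{c-i}F\otimes\Sym^iG)\]
are nondegenerate tensors. Let $H$ and $H'$ be the maps given by $\Theta_c$ and $\Theta_0$.

Evaluation of $\Sym G$ at $y$ is a chain map from $P$ to the Koszul complex of $\varphi(y,-):F\to W^*$. Evaluate the first factor of $P\otimes P$ at $y$ and the second at $y'$. Then $\Theta$ goes to a cycle $\Omega(y,y')\in\wedge^c(F\oplus F)$ in the Koszul complex of a map $F\oplus F\to W^*$ with kernel $\Rel(y,y')$. A Koszul cycle with constant coefficients lies in the exterior algebra of the kernel. This proves (1).

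Suppose that $\varphi_x^ty'=0$. For $(a,a')\in\Rel(y,y')$, evaluation at $x$ gives $\langle y,\varphi_xa\rangle=0$. So by (1), $H(y')$ lies in $\wedge^c\{a:\langle y,\varphi_xa\rangle=0\}$ for every $y$, and hence in $\wedge^c\ker\varphi_x$. Thus $H$ maps $D^c(\ker\varphi_x^t)$ into $\wedge^c\ker\varphi_x$, and these spaces have the same dimension by \eqref{kernels}. The argument for $H'$ is symmetric.
\end{proof}

\section{Self-Duality from Symmetrizers}\label{construct}
A symmetrizer is a chain map from $\varphi^t$ to $\varphi$. We will take the cone of the universal such map over $\Pp(U)$ and show that its $c$-th symmetric power has no cohomology. Symmetric powers of complexes are taken with the Koszul sign rule. In characteristic zero they are summands of tensor powers, so they preserve quasi-isomorphisms between bounded complexes of vector bundles.

\begin{lemma}\label{steiner}
Let $0\to\Oo(-1)^g\to\Oo^f\to\cQ\to0$ be an exact sequence of vector bundles on $\Pp^{c-1}$. Then $\wedge^i\cQ\otimes\wedge^{c-i}(\cQ^*(-1))$ has no cohomology for $0\leq i\leq c$.
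\end{lemma}
\begin{proof}
The bundle $\cQ$ has rank $c-1$ and determinant $\Oo(g)$. So the bundle in the statement is zero for $i=0,c$, and otherwise it is
\[\wedge^{c-1-i}\cQ^*\otimes\wedge^{i-1}\cQ\otimes\Oo(i-c).\]
The first factor has a right resolution by sums of $\Oo(a)$ with $0\leq a\leq c-1-i$. The second has a left resolution by sums of $\Oo(-b)$ with $0\leq b\leq i-1$. As $-(c-1)\leq a-b+i-c\leq-1$, the product is quasi-isomorphic to a complex whose terms have no cohomology.
\end{proof}

\begin{proposition}\label{suff}
If $\varphi$ is totally symmetrizable, then $P$ is self-dual.
\end{proposition}
\begin{proof}
On $\Pp(U)=\Pp^{c-1}$ the universal symmetrizer gives an exact sequence of vector bundles
\[0\to G^*\otimes\Oo(-1)\xrightarrow{u}F\otimes\Oo\to\cQ\to0.\]
Since $\varphi u=u^t\varphi^t$, there is a complex $\cC$ of graded $S\otimes\Oo$-modules, in homological degrees $2,1,0$,
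\[G^*\otimes S(-1)\otimes\Oo(-1)\xrightarrow{(-\varphi^t,\ u)}
\begin{matrix}F^*\otimes S\otimes\Oo(-1)\\ \oplus\\ F\otimes S(-1)\otimes\Oo\end{matrix}
\xrightarrow{(u^t,\ \varphi)}G\otimes S\otimes\Oo.\]
It contains $\varphi\otimes\Oo$ as a termwise split subcomplex. The quotient is $\cD\otimes\Oo(-1)$, where $\cD$ is $-\varphi^t$ placed in degrees $2$ and $1$. Hence $\Sym^c\cC$ has a filtration with quotients
\[\Sym^{c-j}(\varphi)\otimes_S\Sym^j\cD\otimes\Oo(-j),\qquad 0\leq j\leq c.\]
Only $j=0$ and $j=c$ contribute to cohomology. We have $\Sym^c\cD\cong P^\dagger[c]$, and the cohomology of $\Oo(-c)$ is $\CC$ in degree $c-1$. This gives an exact triangle of complexes of graded $S$-modules
\begin{equation}\label{triangle}
P^\dagger\to P\to R\Gamma(\Pp(U),\Sym^c\cC)\to P^\dagger[1].
\end{equation}
Modulo the variables of $S$, the complex $\cC$ is the direct sum of $u$ and $u^t$, so it is quasi-isomorphic to $(\cQ\oplus\cQ^*(-1))[1]$. Therefore
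\[R\Gamma(\Pp(U),\Sym^c\cC)\otimes^{\mathbf L}_S\CC\cong R\Gamma\big(\Pp(U),\wedge^c(\cQ\oplus\cQ^*(-1))\big)[c],\]
which is zero by Lemma \ref{steiner}. By the graded Nakayama lemma the third term of \eqref{triangle} is zero. Thus $P^\dagger$ and $P$ are quasi-isomorphic minimal free complexes, and so they are isomorphic.
\end{proof}

\section{Recovering the Symmetrizers from One Row}\label{row}
Call $y\in A$ \emph{independent} if $\varphi(y,-):F\to W^*$ is injective. Hypothesis (R) says that there is an independent $y_0$ such that $\varphi(y,F)\subseteq\varphi(y_0,F)$ only for $y\in\CC y_0$.

\begin{proposition}\label{propR}
If {\rm(R)} holds and $P$ is self-dual, then $\varphi$ is totally symmetrizable.
\end{proposition}
\begin{proof}
For $y\in A$ let $W_y=\{x\in W:\varphi_x^ty=0\}$, which is the annihilator of $\varphi(y,F)$, and let
\[F_y=\bigcap_{x\in W_y}\ker\varphi_x=\{a\in F:\ \varphi(A,a)\subseteq\varphi(y,F)\}.\]
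By Lemma \ref{key}(2), $H(y)$ and $H'(y)$ lie in $\wedge^cF_y$. Hypothesis (R) gives $\bigcap_{x\in W_{y_0}}\ker\varphi_x^t=\CC y_0$. The functors $D^c$ and $\wedge^c$ commute with intersections of subspaces, so by the same lemma $\wedge^cF_{y_0}$ is a line, spanned by each of $H(y_0)$ and $H'(y_0)$. Thus $U=F_{y_0}$ has dimension $c$.

For $u\in U$ and $y\in A$ define $uy\in F$ by
\[\varphi(y,u)=\varphi(y_0,uy).\]
This is well defined and bilinear, and $uy_0=u$, so we may regard $U$ as a subspace of $\Hom(A,F)$. The second projection is injective on $\Rel(y_0,y)$ and sends $\Omega(y_0,y)$ to $H'(y_0)$. Choose a basis of $U$ with $H'(y_0)=u_1\wedge\cdots\wedge u_c$. Then $\Omega(y_0,y)$ is the wedge product of the relations $(-u_iy,u_i)$, and hence
\[H(y)=(-1)^c\,u_1y\wedge\cdots\wedge u_cy.\]
As $H(y)\neq0$ for $y\neq0$, every nonzero element of $U$ is injective. In the same way, $\Rel(y,y_0)$ shows that $H'(y)$ spans $\wedge^c(Uy)$.

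It remains to prove \eqref{symm}. By density we may assume that $y'$ is independent. As $H(y')\in\wedge^cF_{y'}$, we have $Uy'\subseteq F_{y'}$. So for each $u\in U$ there is a linear map $T_u:A\to F$ with
\[\varphi(y,uy')=\varphi(y',T_uy)\quad\text{for all }y.\]
As before, $\Omega(y',y)$ is a nonzero multiple of the wedge product of the relations $(-T_{u_i}y,u_iy')$. Its first projection is $H(y)$, which spans $\wedge^c(Uy)$. Therefore $T_uy\in Uy$ for all $y$. This says that $T_u$ is a global section of the trivial subbundle $U\otimes\Oo\subseteq F\otimes\Oo(1)$ on $\Pp(A)$, so $T_u\in U$. Finally $T_uy'=uy'$, and hence $T_u=u$.
\end{proof}

\section{Determinantal Surfaces and Flat Bundles}\label{surfaces}
Until the proof of Theorem \ref{main} below, we assume that (N) holds and that $X\subset\Pp^{c+2}$ is a surface. As $R$ is Cohen-Macaulay of dimension three, $X$ is connected and $H^1(X,\Oo_X)=0$. The set $X\setminus X^\circ$ is finite and consists of points of corank two.

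Let $Z\subset\Pp^{c+2}\times\Pp(A)$ be defined by the $f$ bilinear equations $\varphi_x^ty=0$. The projection $\pi:Z\to X$ is an isomorphism over $X^\circ$, and its scheme-theoretic fiber over a point $p$ of corank two is the line $\ell_p=\Pp(\ker\varphi_p^t)$. The ambient space has dimension $f+2$, so every component of $Z$ has dimension at least two. It follows that $Z$ is an irreducible complete intersection surface. It is generically reduced, hence integral.

Let $h$ and $\eta$ be the hyperplane classes of the two factors. Expanding $(h+\eta)^f$ gives the intersection numbers $h^2=\binom fn$, $h\eta=\binom f{n-1}$ and $\eta^2=\binom f{n-2}$ on $Z$. Since $f=n+c$,
\begin{equation}\label{numbers}
nh^2=(c+1)h\eta,\qquad(n-1)h\eta=(c+2)\eta^2.
\end{equation}
Put $D=nh-(c+1)\eta$ and $\nu=h\eta+\eta^2=\binom{f+1}{g-2}$. Then \eqref{numbers} gives
\begin{equation}\label{Dnumbers}
Dh=0,\qquad D\eta=\nu,\qquad D^2=-(c+1)\nu.
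\end{equation}

Choose a resolution of singularities $Y\to Z$, an isomorphism over the smooth locus of $X$, such that $I_{g-1}(\varphi)\Oo_Y=\Oo_Y(-E)$ for an effective divisor $E$. Write $E=\sum E_p$, where $E_p$ lies over the corank two point $p$. Then $Eh=0$, and $h$ is nef and big on $Y$. Define
\[\cR=\ker(F\otimes\Oo_Y\to G\otimes\Oo_Y(h)),\qquad\cE=\cR(\eta).\]
By Lemma \ref{depth}(3), our aim is to show that $\cE$ is trivial when $P$ is self-dual.

\begin{lemma}\label{chern}
The sheaf $\cR$ is a subbundle of $F\otimes\Oo_Y$ of rank $c$, and
\[\det\cE=\Oo_Y(E-D),\qquad 2\ch_2(\cE)=D^2-E^2.\]
\end{lemma}
\begin{proof}
Let $\cN=\ker(G\otimes\Oo_Y\to\Oo_Y(\eta))$. Then $\varphi$ maps $F\otimes\Oo_Y$ to $\cN(h)$, and this map is surjective over $X^\circ$. Over a neighborhood in $X$ of a point of corank two, a change of frames writes $\varphi$ as the direct sum of an identity matrix and a $2\times(c+1)$ matrix $\varphi'$ whose entries generate $I_{g-1}(\varphi)$. There $\cN=\Oo^{g-2}\oplus\Oo(-\eta)$, and the image of $\varphi'$ is $\Oo(-\eta-E)$. So the image of $\varphi$ is locally free, and there is an exact sequence
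\[0\to\cE\to F\otimes\Oo_Y(\eta)\to\cN(h+\eta)\to\Oo_E\to0.\]
This gives the determinant, as well as $\ch(\cE)=fe^{\eta}-ge^{h+\eta}+e^{h+2\eta}+1-e^{-E}$. Hence
\[2\ch_2(\cE)=(c+3)\eta^2-nh^2-2(n-1)h\eta-E^2=-(c+1)\nu-E^2\]
by \eqref{numbers}.
\end{proof}

The next lemma is a form of the Ulrich property of the twisted normal sheaf of a determinantal variety, due to Kleppe and Mir\'o-Roig \cite{KM}. We give a direct proof.

\begin{lemma}\label{semistable}
The bundle $\cE$ is slope semistable with respect to $h$.
\end{lemma}
\begin{proof}
Let $C\subset\Pp^{c+1}$ be a general hyperplane section of $X$. It is a smooth connected curve in the smooth locus of $X$, so we may regard it as a curve of class $h$ on $Y$. It is enough to show that $\cR|_C$ is semistable.

The curve $C$ is arithmetically Cohen-Macaulay and its ideal is generated in degree $g$. So for $j\leq g-1$, the space $H^0(\Oo_C(j))$ is the space of forms of degree $j$ on $\Pp^{c+1}$. A section of $\cR|_C(g-2)$ is therefore a syzygy of $\varphi|_{\Pp^{c+1}}$ with entries of degree $g-2$, and it must be zero.

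By Lemma \ref{chern}, $\cE|_C$ has degree zero, so $\cR|_C(g-2)$ has slope $(n-1)h^2-h\eta$. By adjunction in $\Pp^{c+1}\times\Pp(A)$, the canonical bundle of $C$ has degree $(n-2)h^2+(c-1)h\eta$, which is twice this slope by \eqref{numbers}. By Riemann-Roch, a subbundle of larger slope would have a nonzero section.
\end{proof}

We use two standard results on a torsion free sheaf $\cG$ that is slope stable for an ample class on a smooth projective surface. The Bogomolov inequality \cite[Theorem 3.4.1]{HL} says that $2\ch_2(\cG)\leq c_1(\cG)^2/\rk\cG$. Applied to $\cG^{**}$, it shows that equality forces $\cG$ to be locally free. Donaldson's theorem \cite{Don} implies that if $\cG$ is locally free, $c_1(\cG)$ is numerically trivial and $\ch_2(\cG)=0$, then $\cG$ is a unitary flat bundle.

\begin{proposition}\label{bogomolov}
We have $-E^2\leq(c+1)\nu$. If equality holds, then $E$ is numerically equivalent to $D$, and $\cE$ has a filtration by subbundles whose quotients are unitary flat.
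\end{proposition}
\begin{proof}
By Lemma \ref{semistable} and induction on the rank, $\cE$ has a filtration whose quotients $\cG_i$ are torsion free and $h$-stable, with $c_1(\cG_i)h=0$. Fix an ample class $h'$. Nonzero subsheaves of $\cG_i$ of smaller rank have $h$-degree at most $-1$, and their $h'$-degrees are bounded above. So $\cG_i$ is stable for the ample class $h+\epsilon h'$ when $\epsilon>0$ is small and rational. The Bogomolov inequality and the Hodge index theorem give
\[D^2-E^2=\sum_i2\ch_2(\cG_i)\leq\sum_i\frac{c_1(\cG_i)^2}{\rk\cG_i}\leq0.\]
In the case of equality, each $\cG_i$ is locally free, has numerically trivial $c_1$, and has $\ch_2=0$. Donaldson's theorem finishes the proof.
\end{proof}

We do not know that $Y$ is simply connected, since we make no assumption on the singularities of $X$ beyond (N). The following lemma is enough.

\begin{lemma}\label{monodromy}
Let $q$ be either of the maps $Y\to X$ and $Y\to Z$, and suppose that $q$ has connected fibers. If a unitary flat bundle on $Y$ is holomorphically trivial on every reduced fiber of $q$, then it is trivial.
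\end{lemma}
\begin{proof}
The surface $Z$ is the intersection of a Segre variety of dimension $f+2$ with a linear space of codimension $f$. The Lefschetz theorem for arbitrary linear sections of a smooth projective variety \cite[Part II, Section 1.2]{GM} shows that $Z$ is simply connected. As $\pi$ is proper and surjective with connected fibers, $X$ is simply connected too.

A holomorphic section of a unitary flat bundle on a compact curve is flat, by the maximum principle. So the local system is trivial on each fiber of $q$. By proper base change it is the pullback of a local system on the target of $q$, and hence it is trivial.
\end{proof}

\begin{proposition}\label{trivial}
If $P$ is self-dual, then $\cR^\circ\otimes L$ is a trivial bundle on $X^\circ$.
\end{proposition}
\begin{proof}
For $(x,y)\in Z$, Lemma \ref{key}(2) gives $0\neq H(y)\in\wedge^c\ker\varphi_x$. This vector is decomposable, because $\dim\ker\varphi_x\leq c+1$. As $Z$ is reduced, $H$ defines a morphism $Z\to\Gr(c,F)$, and so a subbundle $\cR_Z\subseteq F\otimes\Oo_Z$ with determinant $\Oo_Z(-c\eta)$. It equals $\cR^\circ$ over $X^\circ$, so its pullback to $Y$ is $\cR$. Thus $\det\cE$ is trivial and $E\sim D$, and equality holds in Proposition \ref{bogomolov}.

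We claim that $\cE_Z=\cR_Z(\eta)$ is the pullback of a vector bundle on $X$. Let $p$ have corank two. By Lemma \ref{key}(2), the quotient $\ker\varphi_p\otimes\Oo_{\ell_p}\to\Oo_{\ell_p}(c)$ with kernel $\cR_Z|_{\ell_p}$ is an isomorphism on global sections. Hence $\cR_Z|_{\ell_p}\cong\Oo(-1)^c$, and $\cE_Z|_{\ell_p}$ is trivial. The fibers of $\pi$ have dimension at most one, so $R^1\pi_*$ is right exact and
\[R^1\pi_*\cE_Z\otimes\CC(p)=H^1(\ell_p,\cE_Z|_{\ell_p})=0.\]
Thus $R^1\pi_*\cE_Z=0$. Over a neighborhood of $p$, the sheaf $\mm_p\cE_Z$ is a quotient of a sum of copies of $\cE_Z$, so $R^1\pi_*(\mm_p\cE_Z)=0$ as well. A frame of $\cE_Z|_{\ell_p}$ therefore lifts to a frame over the preimage of a neighborhood of $p$. Since $X$ is normal, $\pi_*\Oo_Z=\Oo_X$. It follows that $\cE_X=\pi_*\cE_Z$ is a vector bundle with pullback $\cE_Z$.

In particular $\cE$ is trivial on each fiber of $Y\to X$, and these fibers are connected. The subbundles in the filtration of Proposition \ref{bogomolov} have degree zero on every curve. On a reduced fiber they are therefore constant subbundles of a trivial bundle, so the quotients $\cG_i$ are trivial there. By Lemma \ref{monodromy}, $\cE$ is an iterated extension of copies of $\Oo_Y$.

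A nowhere vanishing section of $\cE$ descends to a nowhere vanishing section of $\cE_X$, and the quotient of $\cE_X$ by it is again a vector bundle. By induction, $\cE_X$ is an iterated extension of copies of $\Oo_X$. It is trivial because $H^1(X,\Oo_X)=0$.
\end{proof}

We now return to $X$ of arbitrary dimension.

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{suff} and \ref{propR}, it remains to treat a self-dual $P$ under hypothesis (N). For a subspace $W'\subseteq W$, let $U(W')\subseteq\Hom(A,F)$ be the space of all symmetrizers of $\varphi|_{W'}$. The complex $\Sym^c(\varphi|_{W'})$ is self-dual, with the same map $H$.

Fix a general $W_1\subset W$ of dimension $c+2$. By Bertini's theorem, $C=X\cap\Pp(W_1)$ is a smooth connected curve in $X^\circ$. Moreover, if $W_2$ is general among the subspaces of dimension $c+3$ containing $W_1$, then $\varphi|_{W_2}$ satisfies (N) and defines a surface. By Proposition \ref{trivial}, $\cR^\circ\otimes L$ is trivial on $X^\circ\cap\Pp(W_2)$, and hence on $C$. By Lemma \ref{depth}(3), the spaces $U(W_2)\subseteq U(W_1)$ both have dimension $c$, so they are equal. The subspaces $W_2$ span $W$. Hence $U=U(W_1)$ consists of symmetrizers of $\varphi$.

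Let $u_1,\dots,u_c$ be a basis of $U$. On $C$, both $u_1y\wedge\cdots\wedge u_cy$ and $H(y)$ are nowhere vanishing sections of $\det(\cR^\circ\otimes L)\subseteq\wedge^cF\otimes L^c$, so they differ by a nonzero constant. By Lemma \ref{depth}(1) for $C$, the same holds for them as polynomials in $y$. Since $H(y)\neq0$ for $y\neq0$, every nonzero element of $U$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Let $p$ have corank two. The number $-E_p^2$ is the Hilbert-Samuel multiplicity of $I_{g-1}(\varphi)$ in $\Oo_{X,p}$, so it is at least the multiplicity of $X$ at $p$. The ring $\Oo_{X,p}$ is Cohen-Macaulay of dimension $2$ and embedding dimension $c+2$, so by Abhyankar's inequality its multiplicity is at least $c+1$. Proposition \ref{bogomolov} now shows that there are at most $\nu$ such points.

Suppose that there are exactly $\nu$. Then equality holds in Proposition \ref{bogomolov}, so $\sum_pE_p\eta=D\eta=\nu$. The multiplicity of $Z$ along $\ell_p$ is
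\[\sum_\Gamma(\Gamma\eta)\ord_\Gamma(\mm_p)\leq E_p\eta,\]
where $\Gamma$ runs over the curves of $Y$ that dominate $\ell_p$. Each of these $\nu$ multiplicities is therefore $1$. So $Z$ is regular in codimension one, hence normal, and $Y\to Z$ has connected fibers.

The line bundle $\det\cE$ is numerically trivial, hence unitary flat. On a fiber of $Y\to Z$ the bundle $\Oo(\eta)$ is trivial, so the subbundle $\cR\subseteq F\otimes\Oo_Y$ has degree zero on each component and is constant. By Lemma \ref{monodromy}, $\det\cE$ is trivial. Thus $L^{c+1}\cong\Oo(n)$ on the smooth locus of $X$, and so on $X^\circ$ by normality. Lemma \ref{depth}(2) shows that $P$ is self-dual, and Theorem \ref{main} applies.
\end{proof}

\section{Critical Subspaces and Hankel Matrices}\label{critical}
We now study an arbitrary bilinear map $U\times A\to F$, $(u,y)\mapsto uy$, without zero divisors, where
\[\dim U=c\geq2,\qquad\dim A=g\geq2,\qquad\dim F=g+c-1.\]
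Call it \emph{binary} if, in suitable bases, it is the multiplication of binary forms of degrees $c-1$ and $g-1$. We write $UK$ for the span of the products of $U$ with a subspace $K\subseteq A$. If $K\neq0$, then $\Pp(U)\times\Pp(K)\to\Pp(UK)$ is finite, which gives Hopf's inequality
\[\dim UK\geq\dim K+c-1.\]
A nonzero subspace $K$ is \emph{critical} if equality holds. Such subspaces also drive the proofs of linear analogues of Vosper's theorem; see \cite{BSZ}.

\begin{lemma}\label{lattice}
If $K,K'$ are critical and $K\cap K'\neq0$, then $K+K'$ and $K\cap K'$ are critical, and $UK\cap UK'=U(K\cap K')$.
\end{lemma}
\begin{proof}
We have $U(K+K')=UK+UK'$ and $U(K\cap K')\subseteq UK\cap UK'$. Hence
\[\dim U(K+K')+\dim U(K\cap K')\leq\dim UK+\dim UK'.\]
Hopf's inequality for the two terms on the left gives the reverse inequality.
\end{proof}

The next lemma is known as the statement that a Steiner bundle of rank $g-1$ on $\Pp^{g-1}$ with infinitely many unstable hyperplanes is a Schwarzenberger bundle \cite{Val,AO}. We include a proof.

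\begin{lemma}\label{hyperplanes}
If $A$ has infinitely many critical hyperplanes, then the map is binary. In particular it is binary if $g=2$ or $c=2$.
\end{lemma}
\begin{proof}
If $K=\ker z$ is a critical hyperplane and $UK=\ker\xi$, then $\xi(uy)=\beta(u)z(y)$ for some nonzero $\beta\in U^*$. Choose an irreducible curve of such triples on which $[z]$ is not constant, and let $\mathbb K$ be its function field. We obtain $\CC$-linear maps $\beta,z,\xi$ from $U,A,F$ to $\mathbb K$ with $\xi(uy)=\beta(u)z(y)$. Let $c'\geq1$ and $g'\geq2$ be the ranks of $\beta$ and $z$. By Hopf's inequality, $\xi$ has rank at least $c'+g'-1$.

If $\ker\beta\neq0$, then $\ker\xi\supseteq(\ker\beta)A$ has dimension at least $c-c'+g-1$, so $\xi$ has rank at most $c'$. This is impossible, so $c'=c\geq2$. The same argument now gives $g'=g$, and then $\xi$ is injective. So we may assume that $U$, $A$ and $F=UA$ are subspaces of $\mathbb K$.

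We use the following fact. If $V\subset\mathbb K$ has dimension $k\geq1$, $t\in\mathbb K\setminus\CC$ and $\dim(V+tV)\leq k+1$, then $V=v\langle1,t,\dots,t^{k-1}\rangle$ for some $v$. Indeed $V'=V\cap t^{-1}V$ has dimension $k-1$ and $V'+tV'\subseteq V$, so the fact follows by induction.

The elements of $A$ that vanish at $g-2$ general points of the curve form a pencil $a\langle1,t\rangle$. The elements of $F$ that vanish there form a space of dimension $c+1$. So $\dim(U+tU)\leq c+1$ and $U=u\langle1,\dots,t^{c-1}\rangle$. The elements of $U$ that vanish at $c-2$ general points then form a pencil $u'\langle1,t\rangle$, with the same $t$. As before $\dim(A+tA)\leq g+1$, so $A=a'\langle1,\dots,t^{g-1}\rangle$, and the map is binary.

For the last statement, note that every one-dimensional subspace is critical, and that the roles of $U$ and $A$ can be exchanged.
\end{proof}

The main step is to replace hyperplanes by subspaces of any dimension.

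\begin{proposition}\label{cover}
Suppose that a general $y\in A$ lies in a critical subspace $K$ with $2\leq\dim K\leq g-1$. Then the map is binary.
\end{proposition}
\begin{proof}
We use induction on $g$. The critical subspaces of a given dimension form a closed subset of a Grassmannian. Let $\rho\leq g-1$ be the largest dimension for which they cover $\Pp(A)$, and put $m=g-\rho$. Then $\rho\geq2$. If $m=1$, Lemma \ref{hyperplanes} applies. We assume that $m\geq2$ and find a contradiction.

Take an irreducible closed family of critical $\rho$-dimensional subspaces that covers $\Pp(A)$. If its dimension is larger than $m$, then infinitely many members pass through each point, so any ample divisor in the family still covers. Hence there is an irreducible projective covering family $B$ of dimension exactly $m$. There are an integer $r\geq1$ and a dense open set $V\subseteq\Pp(A)$ such that each point of $V$ lies on exactly $r$ members of $B$, and on no critical subspace of dimension strictly between $\rho$ and $g$. By Lemma \ref{lattice},
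\begin{equation}\label{transverse}
K+K'=A\quad\text{if $K\in B$ meets $V$, $K'$ is critical, $K\cap K'\neq0$ and $K'\not\subseteq K$.}
\end{equation}

Suppose first that $\rho\leq m$, and fix $K\in B$ meeting $V$. The set of $K'\in B$ with $K\cap K'\neq0$ is the locus where $K'\to A/K$ is not injective. It contains $K$, and each of its components has codimension at most $m-\rho+1<m$. So it contains some $K'\neq K$. Then $\dim(K+K')\leq2\rho-1<g$, contradicting \eqref{transverse}. Therefore $\rho\geq m+1$, and any two members of $B$ have nonzero intersection.

We now count points. For a critical subspace $K$ of dimension $i$, the map $\Pp(U)\times\Pp(K)\to\Pp(UK)$ is finite and flat of degree
\[d(i)=\binom{i+c-2}{c-1}.\]
For general $a\in\Pp(F)$, the fiber $\Phi\subset\Pp(U)\times\Pp(A)$ over $a$ consists of $d(g)$ reduced points, all lying over $V$. So for every critical $K$, the number of points $(u,y)\in\Phi$ with $y\in K$ is $d(\dim K)$ if $a\in UK$, and is zero otherwise. Let $N$ be the number of $K\in B$ with $a\in UK$. All of these meet $V$. For two distinct ones, $K\cap K'$ is critical of dimension $\rho-m$ by \eqref{transverse}, and $a\in U(K\cap K')$ by Lemma \ref{lattice}. Counting points of $\Phi$ together with one member of $B$ containing $y$, and then with an ordered pair of distinct such members, gives
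\begin{equation}\label{counting}
N\,d(\rho)=r\,d(g),\qquad N(N-1)\,d(\rho-m)=r(r-1)\,d(g).
\end{equation}
As $c\geq2$, we have $d(g)>d(\rho)$. The first equation gives $N\geq2$, and then the second gives $r\geq2$.

Suppose that $\rho=m+1$. Put $d=d(m+1)$ and $\lambda=d(2m+1)/d$. Then \eqref{counting} reads $N=r\lambda$ and $N-1=(r-1)d$, so
\[\lambda=d-\frac{d-1}{r}\geq\frac{d+1}{2}.\]
If $c=2$, this is false, since $\lambda=(2m+1)/(m+1)<2$ and $d=m+1\geq3$. If $c\geq3$, it is false because
\[\frac{\lambda}{d}=\prod_{i=1}^{c-1}\left(1-\frac{m^2}{(m+i)^2}\right)\leq\frac59\cdot\frac34<\frac12.\]

Finally suppose that $\rho\geq m+2$. Let $K\in B$ meet $V$. As $r\geq2$, a general point of $K$ lies on a second member of $B$, and so on a critical subspace of $K$ of dimension $\rho-m\geq2$. By induction, $U\times K\to UK$ is binary. Now take distinct $K,K'\in B$ through a point of $V$, and view $K'$ as a space of binary forms. Two nonproportional forms that differ in just one linear factor span a critical plane. Passing from a nonzero form in $K\cap K'$ to a form outside $K$, one factor at a time, we find a critical plane $\Pi$ with $\dim(\Pi\cap K)=1$. Then $\dim(K+\Pi)=\rho+1<g$, contradicting \eqref{transverse}.
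\end{proof}

\begin{proof}[Proof of Theorem \ref{hankel}]
We first show that $U\times A\to F$ is binary. If $c=2$ or $g=2$, this is Lemma \ref{hyperplanes}. Otherwise $w\geq f+2$. By \eqref{symm},
\[U(\ker\varphi_x^t)\subseteq\ker\varphi_x\quad\text{for all }x\in W,\]
so by \eqref{kernels} the subspace $\ker\varphi_x^t$ is critical whenever it is nonzero. Fix $0\neq y\in A$. The space $W_y=\{x:\varphi_x^ty=0\}$ has dimension at least $w-f\geq2$. Each $x\in W_y$ induces a map $F/Uy\to y^\perp$ between spaces of dimension $g-1$, and this map is singular for some nonzero $x\in W_y$. As $\varphi_x\neq0$, the critical subspace $\ker\varphi_x^t\ni y$ has dimension between $2$ and $g-1$. So Proposition \ref{cover} applies.

Identify $U$, $A$ and $F$ with spaces of polynomials in $t$. Let $0\leq l\leq g-2$ and $0\leq k\leq f-2$, and write $k=i+j$ with $0\leq i\leq c-2$ and $0\leq j\leq g-1$. Applying \eqref{symm} with $u=t^{i+1}$ and then with $u=t^i$ gives
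\[\varphi(t^l,t^{k+1})=\varphi(t^j,t^{i+1+l})=\varphi(t^{l+1},t^k).\]
So $\varphi$ is a Hankel matrix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{special}]
Hankel matrices give self-dual complexes by Proposition \ref{suff}. Conversely, let $\varphi$ be $1$-generic with $P$ self-dual. Every nonzero $y_0\in A$ is independent. If $\varphi(y,F)\subseteq\varphi(y_0,F)$, then $y-\lambda y_0$ fails to be independent for an eigenvalue $\lambda$ of the resulting endomorphism of $F$, so $y=\lambda y_0$. Thus (R) holds. By Hopf's inequality $w\geq f+g-1$, so either $g=2$ or $w\geq f+2$. By Theorems \ref{main} and \ref{hankel}, $\varphi$ is Hankel. Its $f+g-1$ distinct entries are independent because $w\geq f+g-1$.
\end{proof}

For a $1$-generic matrix, $I_g(\varphi)$ is prime of height $c$ \cite{Eis88} and $R$ is normal \cite{CK}. The class group is $\ZZ$ for the generic matrix \cite[Corollary 8.4]{BV}, and $\ZZ/(c+1)$ for the Hankel matrix \cite{CMSV}. These are the only possibilities.

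\begin{corollary}\label{class}
Let $\varphi$ be $1$-generic and not Hankel in any bases. Then $\Cl(R)\cong\ZZ$, generated by the class of $M$, and $R$ is not $\mathbb Q$-Gorenstein.
\end{corollary}
\begin{proof}
We have $w\geq f+2$, since otherwise $g=2$ and $w=f+1$, and Lemma \ref{hyperplanes} for $F\times A\to W^*$ would make $\varphi$ Hankel. The variety $Z\subset\Pp(W)\times\Pp(A)$ defined by $\varphi_x^ty=0$ is then a projective bundle over $\Pp(A)$ with fibers of positive dimension, so its Picard group is $\ZZ h\oplus\ZZ\eta$. The map $Z\to X$ is an isomorphism over $X^\circ$. Hence $\Cl(R)$ is the quotient of this group by $h$ and the exceptional divisors. By adjunction the canonical class of $R$ is $(c-1)\eta$. It is therefore enough to show that there is no exceptional divisor.

Suppose that $E_0\sim ah-b\eta$ is one. Then $a\geq0$, and $E_0h^{\dim X-1}=0$ gives $a\binom fn=b\binom f{n-1}$, that is, $a(c+1)=bn$. So $a,b>0$. Some minor of size $n$ is nonzero on $X$, and it vanishes on $E_0$. Restricting the effective class $nh-E_0$ to a general fiber over $\Pp(A)$ gives $a\leq n$.

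On the other hand, $H^0(Z,\Oo(a,-b))\neq0$. By the Koszul resolution of $\Oo_Z$,
\[H^i(\Pp(W)\times\Pp(A),\Oo(a-i,-b-i))\neq0\]
for some $0\leq i\leq f$. As $f<w-1$, the K\"unneth formula forces $i=n\leq a$. Hence $E_0\sim nh-(c+1)\eta$, and $L^{c+1}\cong\Oo(n)$ on $X^\circ$. By Lemma \ref{depth}(2), $P$ is self-dual, contradicting Theorem \ref{special}.
\end{proof}

\section{Self-Dual Complexes That Are Not Hankel}\label{examples}
The following examples test the hypotheses of Theorems \ref{main} and \ref{hankel}. The first shows that the bound $w\geq f+2$ is sharp.

\begin{example}
Let $c,g\geq3$. Let $A\subset\CC^{f+1}$ be a general subspace of dimension $g$, let $U$ be its orthogonal complement for the standard bilinear form, and let $F=\{a\in\CC^{f+1}:\sum a_i=0\}$. Coordinatewise multiplication maps $U\times A$ to $F$. Nonzero vectors of $U$ and $A$ have at most $c-1$ and $g-1$ zero coordinates, so there are no zero divisors. Define
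\[\varphi(y,a)=\sum_{i=0}^fx_iy_ia_i.\]
Then \eqref{symm} holds, so $\Sym^c(\varphi)$ is self-dual. If $y$ has no zero coordinate, then $y$ is independent and $\varphi(y,F)$ is the space of linear forms vanishing at $(1/y_0,\dots,1/y_f)$. It follows that (R) holds and that $w=f+1$.

At the coordinate points, $\varphi_x$ has rank one, and its images are $g+c\geq g+3$ general points of $\Pp(G)$. The images of the Hankel matrices of rank one lie on a rational normal curve, and such a curve passes through at most $g+2$ general points. So $\varphi$ is not Hankel.

The bilinear map used here is the one defining the logarithmic bundles of Dolgachev and Kapranov \cite{DK}. In the torus, $X$ is the reciprocal of the linear space $\Pp(A)$. Kummer and Vinzant \cite{KV} showed that the Chow form of a reciprocal linear space has a symmetric determinantal representation, a statement closely related to this self-duality.
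\end{example}

The next example shows that Theorem \ref{main} fails for smooth curves.

\begin{example}
Let $g=3$ and $f=w=4$, so $c=2$. By a theorem of Hesse, every smooth plane quartic is $\det N(y)=0$ for a symmetric $4\times4$ matrix $N(y)$ of linear forms \cite[Chapters 4 and 6]{Dol}. Put $\varphi(y,a)=x^tN(y)a$. The quartic contains no line, so $\varphi$ has corank at most one everywhere. Hence $X$ is isomorphic to $\{(x,y):N(y)x=0\}$, and so to the quartic. On this curve the adjugate of $N(y)$, whose entries are cubics, is a nowhere zero multiple of $xx^t$. So $L^3\cong\Oo_X(2)$, and $\Sym^2(\varphi)$ is self-dual by Lemma \ref{depth}(2).

If $\varphi$ were totally symmetrizable, it would be Hankel by Theorem \ref{hankel}. The curves defined by $3\times4$ Hankel matrices in four variables depend on at most $\dim\Gr(4,6)-\dim PGL_2=5$ moduli, while plane quartics depend on $6$. So for a general quartic, $\varphi$ is not totally symmetrizable.
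\end{example}

Finally, the self-dualities attached to Koszul modules do not come from symmetrizers.

\begin{example}
Let $\varphi$ be the $(b+1)\times(2b-1)$ matrix of \cite[Theorem 1.2]{Reed}, with $b\geq3$. Then $X^\circ=\Pp^b$ and $L=\Oo(1)$, and there is an exact sequence
\[0\to\cR^\circ\to F\otimes\Oo\to\Omega^1_{\Pp^b}(2)\to0.\]
So $H^2(\cR^\circ(-2))\neq0$. If $\varphi$ were totally symmetrizable, then $U\otimes L^{-1}\to\cR^\circ$ would be an isomorphism, and this group would vanish.
\end{example}

\end{document}
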